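\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Mem}{\operatorname{Mem}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
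\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\title{Inherently intractable semirings and semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the membership problem for the variety generated by a finite
additively idempotent semiring or a finite semigroup $A$. We prove that it is
$\PSPACE$-hard whenever the variety contains the six-element Brandt monoid, and
$\EXPSPACE$-complete whenever it contains a certain sixteen-element monoid of
partial injections. Nothing else is assumed about $A$. Under the same
hypotheses, identities of exponential, respectively doubly exponential, length
are needed to recognize the finite members of the variety. These results are
computational and quantitative counterparts of Sapir's nonfinite basis theorem.
In contrast, the hardness of the flat semiring $S_7$ is not inherited by larger
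varieties.
\end{abstract}

\maketitle

\section{Introduction}
An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a set with a
semilattice addition and an associative multiplication that distributes over the
addition on both sides. It is ordered by putting $a\leq b$ when $a+b=b$. For an
ai-semiring or a semigroup $A$, we write $\V(A)$ for the \emph{variety} generated
by $A$, that is, the class of all models of the identities of $A$. If finitely
many identities define $\V(A)$, then $A$ is \emph{finitely based}.

Much recent work on the finite basis problem for ai-semirings stems from Jackson,
Ren and Zhao~\cite{jrz}. They showed that the three-element flat semiring
$S_7=\{1,a,0\}$, in which $a^2=0$ and distinct elements have sum $0$, is
nonfinitely based. They also asked which of the flat semirings $S(W)$ formed from
the subwords of a set $W$ of words are finitely based. Gao and Zhou~\cite{gz}
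have now answered this question. The positive half of their answer is a
membership test: Dickson's lemma bounds the subalgebras that must be inspected to
decide whether an algebra lies in $\V(S(W))$.

The present paper concerns the general problem behind such tests. For a fixed
finite $A$, the \emph{membership problem} $\Mem(A)$ asks whether a finite
algebra, given by its operation tables, belongs to $\V(A)$. A finite basis solves
it in polynomial time, but some nonfinitely based semigroups have polynomial
algorithms as well~\cite{vgk}. The classification of finite semigroups by the
complexity of $\Mem(A)$ is a long-standing question; see~\cite{ks,vgk}.

For general algebras the problem is in $2\mathsf{EXPTIME}$~\cite{bs}, and
Kozik~\cite{kozik} showed that it can be complete for this class. Jackson and
McKenzie~\cite{jm} found the first semigroups with $\NP$-hard membership problem,
and Kl\'{\i}ma, Kunc and Pol\'ak~\cite{kkp} found co-$\NP$-complete examples.
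Jackson~\cite{jacksonflex} proved $\NP$-hardness for the six-element Brandt
monoid $B_2^1$, and recently constructed a finite semigroup whose problem is hard
for the class Difference~$\mathsf P$~\cite{jacksondp}. The ai-semirings $S_7$ and
$B_2^1$ have $\NP$-hard membership problems by~\cite{jrz}.

The strongest nonfinite basis theorems are of a different kind, in that they pass
to all larger finite algebras. Sapir~\cite{sapir1} proved that the semigroup
$B_2^1$ is \emph{inherently nonfinitely based}: it lies in no finitely based
locally finite variety. Ren, Yue and Zhou~\cite{ryz} proved the same for the
semiring $B_2^1$. By~\cite{ys,wyw}, every finite ai-semiring whose variety
contains $S_7$ is nonfinitely based. None of the hardness results above is
hereditary in this sense. The closest is Jackson's theorem~\cite{jacksonflex},
which covers the pseudovarieties between that of $B_2^1$ and its join with the
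largest pseudovariety omitting $B_2^1$. The difficulty is that enlarging $A$
removes identities, so that the negative instances of a reduction may become
positive.

To state our results, let $R(\Omega)$ be the ai-semiring of partial injections of
a finite set $\Omega$, with composition from left to right as multiplication and
intersection as addition. Put $R_n=R(\{0,\dots,n-1\})$. Then $B_2^1$ is $R_2$
without the transposition. Let $Q$ be $R_3$ without the maps of rank two. It
consists of six permutations, nine maps of rank one and the empty map, and it
contains a copy of $B_2^1$. When $A$ is a semigroup, these symbols denote the
multiplicative reducts. Hardness refers to polynomial-time many-one reductions.

\begin{theorem}\label{thm:main}
Let $A$ be any finite ai-semiring or any finite semigroup.
\begin{enumerate}[$(1)$]
\item If $B_2^1\in\V(A)$, then $\Mem(A)$ is $\PSPACE$-hard.
\item If $Q\in\V(A)$, then $\Mem(A)$ is $\EXPSPACE$-complete.
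\end{enumerate}
\end{theorem}

The proof also measures how far these algebras are from having a finite basis.
Let $\beta_A(n)$ be the least $\ell$ such that every ai-semiring (or semigroup)
outside $\V(A)$ with at most $n$ elements fails an identity of $A$ whose words
all have length at most $\ell$. This is a version of the \emph{equational
complexity} of~\cite{msw}. It is bounded when $A$ is finitely based.

\begin{theorem}\label{thm:length}
For every finite ai-semiring or semigroup $A$ one has
$\beta_A(n)\leq n|A|^{|A|^n}$. There is $\varepsilon>0$, depending on $A$, such
that for all large $n$
\[
 \beta_A(n)\geq 2^{n^\varepsilon}\quad\text{if }B_2^1\in\V(A),\qquad
 \beta_A(n)\geq 2^{2^{n^\varepsilon}}\quad\text{if }Q\in\V(A).
\]
\end{theorem}

Because the hypotheses are hereditary, they cover whole classes of algebras.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}[$(1)$]
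\item The membership problem is $\PSPACE$-hard for every inherently nonfinitely
based finite semigroup whose subgroups are nilpotent, and for every finite
regular monoid that is not a union of groups.
\item It is $\EXPSPACE$-complete for $R_n$ and for the ai-semiring of $n\times n$
Boolean matrices whenever $n\geq3$, for the ai-semiring of nonempty subsets of
any finite group containing the symmetric group of degree three, and for the
multiplicative reducts of all these semirings.
\item It is $\EXPSPACE$-complete for the full transformation semigroup of every
degree $n\geq3$, and for the semigroup of $n\times n$ matrices over every finite
field for every $n\geq2$.
\end{enumerate}
\end{corollary}

One might expect $S_7$ to behave like $B_2^1$, since its membership problem is
hard and its nonfinite basis property is inherited. It does not.

\begin{proposition}\label{prop:s7}
There is a six-element ai-semiring $A_0$ such that $S_7\in\V(A_0)$ and
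$\Mem(A_0)$ is solvable in polynomial time.
\end{proposition}

We describe the idea of the proof. Direct powers of $B_2^1$ can simulate
space-bounded computation; this is known from the subpower membership
problem~\cite{steindl}, and the method goes back to Kozen~\cite{kozen}. Our test
algebra, however, must have polynomially many elements, and it must fail an
identity of an algebra $A$ about which we know only its order. We therefore keep
only those configurations in which the machine is confined to a bounded
\emph{window} of its cells. Inside a window it is allowed to exchange the
contents of cells. An assignment into $A$ sorts the cells into boundedly many
types. It cannot detect an exchange within a type, and it can be prevented from
detecting that a window is open. Dickson's lemma, used in the spirit of
\cite[Section~4]{gz}, then shows that under each assignment an accepting
computation has the same value as some computation inside a window. As
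in~\cite{gz}, this gives no explicit bound, so the reduction contains a constant
depending on $A$ that we do not compute.

Section~\ref{sec:prelim} contains the upper bounds and two lemmas on partial
injections. Section~\ref{sec:programs} introduces the problem from which we
reduce. The test semirings are built in Section~\ref{sec:test}, and the
identities that they fail are found in Section~\ref{sec:identities}.
Section~\ref{sec:hard} completes the proofs of the theorems and the corollary,
and Section~\ref{sec:easy} proves Proposition~\ref{prop:s7}.

\section{Preliminaries}\label{sec:prelim}
By distributivity, an ai-semiring \emph{term} over an alphabet $X$ may be viewed
as a finite nonempty sum of words in $X^+$. Words and terms are printed in bold.
We write $\bq\preceq\bu$ for the identity $\bq+\bu\approx\bu$. Every identity is
equivalent to finitely many identities of this form in which $\bq$ is a word. If
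$T\in\V(A)$ for ai-semirings $T$ and $A$, then the same holds for their
multiplicative reducts.

For a finite algebra $T$, we use $T$ itself as an alphabet and write $[\bu]$ for
the value in $T$ of a word $\bu\in T^+$. If $T$ is an ai-semiring and $t\in T$,
put
\[
 L_t=\{\bu\in T^+\mid[\bu]\leq t\}.
\]

\begin{lemma}\label{lem:test}
Let $A$ and $T$ be finite.
\begin{enumerate}[$(1)$]
\item For semigroups, $T\notin\V(A)$ if and only if there are $\bu,\bv\in T^+$
such that $[\bu]\neq[\bv]$ and $\varphi(\bu)=\varphi(\bv)$ for every assignment
$\varphi\colon T\to A$.
\item For ai-semirings, $T\notin\V(A)$ if and only if there are $t\in T$ and
$\bq\in T^+\setminus L_t$ such that
\begin{equation}\label{eq:test}
 \varphi(\bq)\leq\sum_{\bu\in L_t}\varphi(\bu)
 \quad\text{for every assignment }\varphi\colon T\to A.
\end{equation}
\end{enumerate}
In both cases $\Mem(A)\in\EXPSPACE$ and $\beta_A(n)\leq n|A|^{|A|^n}$.
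\end{lemma}

\begin{proof}
If an identity of $A$ fails in $T$, replace each variable by the letter naming
its value. In (2), use an identity $\bq\preceq\bu$ and let $t$ be the value of
$\bu$. Conversely, each condition exhibits an identity of $A$ that fails in $T$;
in (2), finitely many words of $L_t$ suffice to give all the sums.

The conditions depend on a word $\bu$ only through $[\bu]$ and the
$|A|^{|T|}$ values $\varphi(\bu)$. These data can be updated letter by letter in
exponential space. A shortest word with given data has length at most
$|T||A|^{|A|^{|T|}}$, which gives the bound on $\beta_A$. Each sum
in~\eqref{eq:test} can be read from the subsemigroup of $T\times A$ generated by
the pairs $(x,\varphi(x))$. Thus nonmembership can be verified in
nondeterministic exponential space, and Savitch's theorem applies.
\end{proof}

Suppose that each letter $x\in X$ acts on a finite set $\Omega$ by a partial
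injection $x^\Omega$. This gives a graph on $\Omega$ whose edges are labelled by
letters, and every term $\bt$ has a value $\bt^\Omega\in R(\Omega)$. For
$\Gamma\subseteq\Omega$ and $g\in R(\Omega)$, put
$g|_\Gamma=g\cap(\Gamma\times\Gamma)$. Let $\bt^\Gamma\in R(\Gamma)$ be the value
of $\bt$ under $x\mapsto x^\Omega|_\Gamma$. An \emph{excursion} is a path that
starts and ends in $\Gamma$ but does not stay in $\Gamma$.

\begin{lemma}\label{lem:restriction}
If no word of $\bt$ labels an excursion, then $\bt^\Gamma=\bt^\Omega|_\Gamma$. If
there are no excursions, then $\bt^\Omega\mapsto\bt^\Gamma$ is a well-defined
semiring homomorphism.
\end{lemma}

\begin{proof}
The first assertion is immediate for a word, and restriction commutes with
intersection. The second follows from the first.
\end{proof}

The coordinatewise action gives a homomorphism
$\prod_jR(\Omega_j)\to R(\prod_j\Omega_j)$. Let $B(\Omega)$ be the subsemiring of
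$R(\Omega)$ consisting of the partial identities and the maps of rank one.

\begin{lemma}\label{lem:brandt}
For every finite set $\Omega$, one has $B(\Omega)\in\V(B_2^1)$.
\end{lemma}

\begin{proof}
Identify $\Omega$ with the set of unit vectors in $\{0,1\}^\Omega$, and let the
alphabet $B(\Omega)$ act on $\{0,1\}^\Omega$ as follows. A map of rank one acts
as the same map of rank one. Any other element is the identity on a subset $Z$,
and it acts as the identity on the vectors that vanish outside $Z$. All these
actions are coordinatewise actions of elements of $(B_2^1)^\Omega$. They send
unit vectors to unit vectors, and their restrictions to $\Omega$ are the original
maps. Apply Lemma~\ref{lem:restriction}.
\end{proof}

\section{Programs}\label{sec:programs}
Let $\Omega_E$ be a finite set with a distinguished point $0$. Let $E$ be a
subsemiring of $R(\Omega_E)$ that contains the identity map $1$ of $\Omega_E$ and
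the identity map of $\{0\}$.

An \emph{$E$-program} $\Pi$ consists of a finite set $P$ of \emph{cells}, two
distinct cells $s,f\in P$, and a set $Y$ of \emph{instructions}. An instruction
$y$ is a quadruple consisting of a set $\supp(y)$ of at most five cells, two maps
$\pre_y,\post_y\colon\supp(y)\to\{0,1\}$, and a nonempty set
$\Lambda(y)\subseteq E$. For fixed $E$, the number of instructions is polynomial
in $|P|$.

A \emph{marking} of a set of cells is a map from that set to $\{0,1\}$. We write
$\delta_p$ for the marking that equals $1$ only at $p$. An instruction $y$
applies to any marking that agrees with $\pre_y$, and overwrites it by $\post_y$
on $\supp(y)$. A \emph{choice function} is a map $\theta\colon Y\to E$ with
$\theta(y)\in\Lambda(y)$ for all $y$. A word $y_1\cdots y_l$ is
\emph{successful} if it leads from $\delta_s$ to $\delta_f$ and
\[
 \theta(y_1)\cdots\theta(y_l)\ \text{ fixes $0$ for every choice function }\theta.
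\]
One may think of each $\theta$ as a register that holds a point of $\Omega_E$.

Let $E_1=B_2^1$. Let $E_2$ be the image of $Q\times Q$ in
$R(\mathbb Z_3\times\mathbb Z_3)$, with distinguished point $(0,0)$.

\begin{lemma}\label{lem:programs}
The existence of a successful word is $\PSPACE$-hard for $E_1$-programs and
$\EXPSPACE$-hard for $E_2$-programs. Moreover, there are $E_1$-programs
(respectively, $E_2$-programs) of size polynomial in $j$ that have successful
words, all of length at least $2^j$ (respectively, $2^{2^j}$).
\end{lemma}

\begin{proof}
Consider a nondeterministic Turing machine with a binary tape of fixed finite
length. Assume that it starts and finishes with a zero tape and with its head on
the first square. Besides $s$ and $f$, take a cell for each tape square, each
head position and each state. At a given head position, a transition is an
instruction involving at most five cells. One further instruction clears $s$ and
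marks the initial state and head position. Another clears the final state and
head position and marks $f$. Give all these instructions the set $\Lambda=\{1\}$.
Successful words then correspond to accepting computations. Building the input
into the states proves hardness for $E_1$, and a binary counter gives the length
assertion.

For $E_2$, equip such a machine with \emph{operations}. Each operation has two
private states. It is executed by a single instruction, which moves the mark from
the first of these states to the second and involves no other cell. The machine
can call an operation from anywhere by keeping a return address on its tape.

Let $\kappa\colon x\mapsto x+1$ and $\nu\colon x\mapsto-x$ act on $\mathbb Z_3$,
and let $\zeta$ be the identity map of $\{0\}$. We use five operations whose sets
$\Lambda$ are the singletons of
\[
 \kappa_1=(\kappa,1),\quad\kappa_2=(1,\kappa),\quad
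 \zeta_1=(\zeta,1),\quad\zeta_2=(1,\zeta),\quad\sigma=(\nu,\nu),
\]
and operations $\lambda_1,\dots,\lambda_n$ with $\Lambda=\{1,\sigma\}$. Choice
functions correspond to addresses $\theta\in\{0,1\}^n$, where $\theta_i=1$ means
that $\lambda_i$ acts as $\sigma$. The registers thus form two banks of $2^n$
residues, and $\zeta_b$ tests that bank $b$ is zero.

Single addresses are reached by the usual commutator device (see~\cite{bst}). Fix
an address $\alpha$ and a bank $b$. Put $\be_i=\lambda_i$ if $\alpha_i=1$, and
$\be_i=\lambda_i\sigma$ otherwise. Then $\be_i$ acts as $\sigma$ at the addresses
with $\theta_i=\alpha_i$, and trivially at the others. Define
\[
 \bw_0=\kappa_b,\qquad \bw_i=\bw_{i-1}^2\,\be_i\,\bw_{i-1}\,\be_i .
\]
We have $\kappa_b^2\sigma\kappa_b\sigma=\kappa_b$ and $\kappa_b^3=\sigma^2=1$.
By induction, $\bw_n$ adds $1$ at address $\alpha$ of bank $b$ and changes nothing
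else. Its square subtracts $1$. A machine with polynomially many states and tape
squares can execute $\bw_n$ by recursion, for any $\alpha$ written on its tape.

Now take a deterministic exponential-space machine with a unique accepting
configuration, and an input for it. Write configurations as strings of a fixed
exponential length, so that each symbol of the next configuration is determined
by three adjacent symbols of the present one. Encode a string as a vector of
zeros and ones indexed by the pairs (position, symbol), and regard these pairs as
addresses. Here $n$ is polynomial in the length of the input.

Our program first adds the initial configuration to bank $1$, which becomes the
current bank. It then performs any number of rounds. In a round it guesses a
string symbol by symbol, subtracts this string from the current bank, and adds
its successor to the other bank. It then tests that the current bank is zero, and
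interchanges the roles of the banks. The test succeeds exactly when the guessed
string was the stored one. Finally, the program subtracts the accepting
configuration from the current bank and stops. It has a successful word if and
only if the input is accepted. A machine that counts to $2^{2^j}$ gives the
length assertion.
\end{proof}

\section{Test semirings}\label{sec:test}
Fix $E$ and integers $K\geq1$, $D\geq2$. In this section, \emph{bounded} means
bounded in terms of $E,K,D$, and \emph{polynomial} means polynomial in $|P|$ for
fixed $E,K,D$. Let $\Pi$ be an $E$-program. A \emph{window} is a set
$C\subseteq P$ with $s,f\in C$ and $|C|\leq D$.

Let $\Omega$ be the set of all \emph{configurations} with the following
independent components:
\begin{itemize}
\item a \emph{phase}, which is \emph{outer} or \emph{inner};
\item for $1\leq k\leq K$ and $i\in\{0,1\}$, a \emph{slot} $(k,i)$, which is
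blank, holds a cell, or holds a window; the slots $(k,0)$ and $(k,1)$ form
\emph{lane} $k$;
\item for each cell, a state in $\{0,1,*_1,\dots,*_K\}$;
\item for each choice function $\theta$, a register with content in $\Omega_E$.
\end{itemize}
The alphabet $X$ consists of the letters below, where $k$ is a lane, $C$ a
window, $p$ a cell and $i\in\{0,1\}$. A letter is undefined when one of its
changes is impossible or one of its requirements fails. It makes no changes other
than those listed.
\begin{enumerate}[(X1)]
\item The letter $a_{k,C}$ changes both slots of lane $k$ from blank to $C$, and
$\bar a_{k,C}$ changes both from $C$ to blank. They require the outer phase.
\item The letter $h$ changes the phase from outer to inner, and $s$ from $0$ to
$1$. The letter $\bar h$ changes the phase from inner to outer, and $f$ from $1$
to $0$. It requires that all other cells and all registers are $0$, and that no
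slot holds a cell.
\item The letter $b_{k,p,i}$ changes slot $(k,i)$ from blank to $p$, and requires
that slot $(k,1-i)$ does not hold $p$. The letter $\bar b_{k,p,i}$ changes slot
$(k,i)$ from $p$ to blank, and requires that no cell is in state $*_k$.
\item The letter $c_{k,p,i}$ changes $p$ from $i$ to $*_k$, and $\bar c_{k,p,i}$
changes $p$ from $*_k$ to $i$. Both require that slot $(k,i)$ holds either $p$ or
a window.
\item An instruction $y\in Y$ changes the cells of $\supp(y)$ from $\pre_y$ to
$\post_y$, and applies $\theta(y)$ to each register $\theta$.
\end{enumerate}
The letters in (X3)--(X5) are the \emph{inner letters}. The \emph{scope} of an
inner letter is $\{p\}$ in (X3) and (X4), and $\supp(y)$ in (X5). We impose one
more rule.
\begin{enumerate}[(X1)]
\setcounter{enumi}{5}
\item Every inner letter requires the inner phase, and requires that each window
held by a slot contains the scope of the letter.
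\end{enumerate}

Each requirement is a conjunction of conditions on single components, so every
letter acts coordinatewise. It acts on a register by an element of $E$, and on
every other component by a partial identity or a map of rank one. By
Lemma~\ref{lem:brandt},
\begin{equation}\label{eq:full}
 \widehat T:=\{\bt^\Omega\mid\bt\text{ is a term over }X\}\in\V(B_2^1\times E).
\end{equation}

For a window $C$, let $Y_C$ be the set of instructions with support in $C$. Its
size is bounded. Let $\Gamma\subseteq\Omega$ consist of
\begin{itemize}
\item the outer configurations in which all cells and registers are $0$ and no
slot holds a cell;
\item the inner configurations in which some window is held and, for every window
$C$ that is held, the following conditions are met: each cell outside $C$ is in
state $0$ and is held by no slot, and the content of register $\theta$ depends
only on the restriction of $\theta$ to $Y_C$.
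\end{itemize}
Let $\iota\in\Gamma$ be the outer configuration with all slots blank. Our
\emph{test semiring} is
\[
 T=T(\Pi,K,D)=\{\bt^\Gamma\mid\bt\text{ is a term over }X\}\subseteq R(\Gamma).
\]

The \emph{frame} of a configuration records its phase and which slots hold which
windows. There are polynomially many frames, and $\Gamma$ contains boundedly many
configurations with a given frame. The registers of a member of $\Gamma$ are
described by a table of bounded size. Hence $\Gamma$ and the maps $x^\Gamma$,
$x\in X$, can be computed in polynomial time.

\begin{lemma}\label{lem:excursion}
The label of every excursion from $\Gamma$ contains a successful word as a
subsequence.
\end{lemma}

\begin{proof}
By (X6) and the requirements of $\bar h$, the only edge that leaves $\Gamma$ is
the edge labelled $h$ at $\iota$. After this edge the phase is inner and no window
is held. Only inner letters can follow until $\bar h$ is applied, and $\bar h$
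must be applied before the path returns to $\Gamma$. Consider the part of the path
between this $h$ and the next $\bar h$.

By (X3), the two slots of a lane never hold the same cell. A cell $p$ can enter
state $*_k$ only while a slot of lane $k$ holds $p$, and that slot cannot be
cleared while $p$ remains in state $*_k$. Define the \emph{value} of $p$ to be its
state if this is $0$ or $1$. If its state is $*_k$, let its value be the unique
$i$ for which slot $(k,i)$ holds $p$. Since no window is held, the letters in
(X3) and (X4) change no value, and they change no register. The instructions
change values and registers as they do in $\Pi$. At the start the values form the
marking $\delta_s$, at the end they form $\delta_f$, and at both moments all
registers are $0$. So the instructions on this part of the path form a successful
word.
\end{proof}

\begin{lemma}\label{lem:count}
The number of distinct maps $\bt^\Omega|_\Gamma$ is at most $\rho(|P|)$, where the
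polynomial $\rho$ depends only on $E,K,D$.
\end{lemma}

\begin{proof}
We may assume that $\bt^\Omega$ is nonempty. Let $Z$ be the union of $\{s,f\}$
and the scopes of the inner letters of $\bt$. Let $J$ be the set of lanes $k$ for
which some $a_{k,C}$ or $\bar a_{k,C}$ occurs in $\bt$. The term $\bt$ acts
coordinatewise. On the phase and on each slot of a lane in $J$, some letter of
$\bt$ has rank one, and therefore so does $\bt$.

Suppose that $|Z|\leq D$. There are polynomially many possibilities for $Z$, for
$J$ and for these components of rank one. On all remaining components, the
letters of $\bt$ from (X1) act as the identity. Every other letter of $\bt$ is
$h$, $\bar h$, or one of the boundedly many inner letters with scope in $Z$. So
the tuple of remaining components of $\bt$ lies in a semiring that depends only
on $Z$ and $J$ and has boundedly many generators. This semiring belongs to the
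locally finite variety $\V(B_2^1\times E)$, and hence has bounded size.

Suppose that $|Z|>D$, and let $\gamma$ be in the domain of $\bt^\Omega$. If a slot
in a lane outside $J$ held a window in $\gamma$, it would keep this window along
every word of $\bt$. By (X6) the window would contain $Z$, which is impossible.
The phase and the lanes in $J$ are the same for all such $\gamma$, because the
corresponding components have rank one. Thus all members of the domain have the
same frame, and $\bt^\Omega|_\Gamma$ has bounded rank. There are only
polynomially many partial maps of bounded rank on $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:member}
If $\Pi$ has no successful word, then $T\in\V(B_2^1\times E)$ and
$|T|\leq\rho(|P|)$.
\end{proposition}

\begin{proof}
There are no excursions, by Lemma~\ref{lem:excursion}. Apply
Lemma~\ref{lem:restriction}, together with~\eqref{eq:full} and
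Lemma~\ref{lem:count}.
\end{proof}

\section{Separating identities}\label{sec:identities}
Fix $E$ and an arbitrary finite monoid $M$. Put
\[
 N=|M|,\qquad K=N^3+2N^2.
\]
In this section, \emph{bounded} means bounded in terms of $E$ and $M$. Our aim is
the following statement.

\begin{proposition}\label{prop:nonmember}
There is an integer $D\geq2$, depending only on $E$ and $M$, with the following
property. If an $E$-program $\Pi$ has a successful word, then $T(\Pi,K,D)$ fails
a semigroup identity that holds in $M$.
\end{proposition}

The set of inner letters does not depend on $D$, so we can work with it before
$D$ is chosen. For a lane $k$ and an ordered pair $\pi=(p_0,p_1)$ of distinct
cells, put
\begin{align*}
 \bb_{k,\pi}&=b_{k,p_0,0}\,b_{k,p_1,1},&
 \bc_{k,\pi}&=c_{k,p_0,0}\,c_{k,p_1,1}\,\bar c_{k,p_1,1}\,\bar c_{k,p_0,0},\\
 \bar\bb_{k,\pi}&=\bar b_{k,p_1,1}\,\bar b_{k,p_0,0},&
 \bd_{k,\pi}&=c_{k,p_0,0}\,c_{k,p_1,1}\,\bar c_{k,p_0,1}\,\bar c_{k,p_1,0}.
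\end{align*}
When they apply, $\bc_{k,\pi}$ restores the states $0,1$ of $p_0,p_1$, whereas
$\bd_{k,\pi}$ exchanges them. For a marking $m$ of $P$, let
\[
 \bn(m)=\Bigl(\prod\bb_{k,\pi}\,\bc_{k,\pi}\,\bar\bb_{k,\pi}\Bigr)^{|P|}.
\]
The product is taken in any fixed order over all lanes $k$ and all pairs $\pi$
with $m(p_0)=0$ and $m(p_1)=1$. It may be empty. Let $y_1\cdots y_l$ be a
successful word, passing through the markings $m_0=\delta_s,m_1,\dots,
m_l=\delta_f$, and put
\[
 \bz=\bn(m_0)\,y_1\,\bn(m_1)\cdots y_l\,\bn(m_l).
\]

Consider an assignment $\varphi$ of the inner letters into $M$. The following
notions depend on $\varphi$.

The \emph{type} of a cell $p$ is the list of the values of $\varphi$ on
$b_{k,p,i},\bar b_{k,p,i},c_{k,p,i},\bar c_{k,p,i}$, for all $k$ and $i$. It is an
element of $M^{8K}$. The \emph{profile} of a marking $\mu$ is the set of pairs
(type of $p$, $\mu(p)$), where $p$ runs over the domain of $\mu$. Two markings of
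the same set are \emph{similar} if they have the same number of ones on each type.
Similar markings have the same profile.

Call instructions $y,y'$ \emph{equivalent} if $\varphi(y)=\varphi(y')$,
$\Lambda(y)=\Lambda(y')$, and some type-preserving bijection between their
supports carries $\pre_y,\post_y$ to $\pre_{y'},\post_{y'}$. There are boundedly
many equivalence classes. Choose a set $Y_0$ of representatives, and let
$y^\circ$ be the representative of $y$.

For each value taken by $(\varphi(\bb_{k,\pi}),\varphi(\bar\bb_{k,\pi}))$, choose
one pair $(k,\pi)$ giving that value. Call the chosen pairs, and their lanes,
\emph{spare}. There are at most $N^2$ of them. Let $P_0$ consist of $s,f$, the
cells of the spare pairs, and the cells in the supports of the members of $Y_0$.
Its size is bounded. Finally, put
\[
 G=\{(\text{profile of }m_j,\ \varphi(\bn(m_j)))\mid0\leq j\leq l\}.
\]

Let $C\supseteq P_0$ be any finite set whose elements have been given types,
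extending the types on $P_0$. A \emph{sketch on $C$} consists of markings
$\mu_j,\mu_j'$ of $C$ and elements $g_j\in M$, for $0\leq j\leq r$, and
instructions $x_1,\dots,x_r\in Y_0$, for some $r\geq0$, such that
\begin{enumerate}[(S1)]
\item $\mu_0=\delta_s$, $\mu_r'=\delta_f$, and $x_j$ leads from $\mu_{j-1}'$ to
$\mu_j$ for $1\leq j\leq r$;
\item $\mu_j$ and $\mu_j'$ are similar, and $(\text{profile of }\mu_j,\ g_j)\in G$,
for $0\leq j\leq r$;
\item $g_0\varphi(x_1)g_1\cdots\varphi(x_r)g_r=\varphi(\bz)$;
\item $\theta(x_1)\cdots\theta(x_r)$ fixes $0$ for every choice function $\theta$
on $Y_0$.
\end{enumerate}
Thus a sketch follows only the number of ones of each type, as in the counting
abstraction for systems of identical processes~\cite{gs}.

\begin{lemma}\label{lem:dickson}
There is an integer $D\geq2$, depending only on $E$ and $M$, such that for every
program, successful word and assignment $\varphi$ as above, there is a sketch on
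some set $C$ with $P_0\subseteq C\subseteq P$ and $|C|\leq D$.
\end{lemma}

\begin{proof}
We first construct a sketch on $P$. Take $r=l$, $x_j=y_j^\circ$ and
$g_j=\varphi(\bn(m_j))$. For $1\leq j\leq l$, extend the bijection from
$\supp(y_j)$ to $\supp(x_j)$ to a type-preserving permutation $\eta_j$ of $P$,
and put
\[
 \mu_{j-1}'=m_{j-1}\circ\eta_j^{-1},\qquad \mu_j=m_j\circ\eta_j^{-1}.
\]
Also put $\mu_0=m_0$ and $\mu_l'=m_l$. Both $\mu_j$ and $\mu_j'$ are similar to
$m_j$, and (S1)--(S3) follow. If $\theta$ is a choice function on $Y_0$, then
$y\mapsto\theta(y^\circ)$ is a choice function on $Y$. This gives (S4).

Define the \emph{pattern} to consist of the set $P_0$ with its types and its cells
$s,f$, the instructions in $Y_0$ with their values under $\varphi$, the set $G$,
and the element $\varphi(\bz)$. Up to renaming cells, only finitely many patterns
arise from all programs, words and assignments. For a given pattern, the existence
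of a sketch on $C$ depends only on the vector that counts the elements of each
type in $C\setminus P_0$.

Dickson's lemma~\cite{dickson} states that every subset of $\mathbb N_0^d$ has
finitely many minimal elements in the componentwise order. Apply it, for each
pattern, to the set of vectors that admit a sketch. Choose $D$ to be at least
$|P_0|$ plus the coordinate sum of $v$, for every pattern and every minimal vector
$v$ of that pattern. The vector of $P$ admits a sketch, so it lies above a minimal
one. Take a set $C$ between $P_0$ and $P$ with this minimal vector.
\end{proof}

Fix this $D$. The set $C$ supplied by the lemma is then a window. For a nonempty
set $I$ of lanes, let $\gamma_{I,C}\in\Gamma$ be the outer configuration in which
both slots of each lane in $I$ hold $C$ and all other slots are blank.

\begin{lemma}\label{lem:imitation}
Let $\varphi$ and $C$ be as in Lemma~\ref{lem:dickson}, and let $I$ be a nonempty
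set of lanes, none of them spare. There is a word $\bz'$ in the inner letters
such that $\varphi(\bz')=\varphi(\bz)$ and $h\bz'\bar h$ labels a loop at
$\gamma_{I,C}$ inside $\Gamma$.
\end{lemma}

\begin{proof}
For a marking $\mu$ of $C$, say that an inner configuration \emph{rests at $\mu$}
if its slots are those of $\gamma_{I,C}$, its cells in $C$ have the states given
by $\mu$, and its other cells are $0$. We first prove the following claim.

\smallskip
\emph{Let $\mu,\mu'$ be similar markings of $C$, and let $m$ be a marking of $P$
with the same profile. Then some word with value $\varphi(\bn(m))$ leads from any
configuration resting at $\mu$ to the one resting at $\mu'$ with the same
registers.}
\smallskip

We replace the factors $\bb_{k,\pi}\bc_{k,\pi}\bar\bb_{k,\pi}$ of $\bn(m)$ from
left to right. After each replacement, the configuration will rest at a marking
similar to $\mu$. Let $\pi=(p_0,p_1)$. The current marking has the profile of $m$.
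So there is a pair $\pi'=(p_0',p_1')$ of cells of $C$ such that $p_i'$ has the
type of $p_i$ and is currently in state $i$. Substituting $\pi'$ for $\pi$ changes
none of the values of $\bb_{k,\pi}$, $\bc_{k,\pi}$ and $\bar\bb_{k,\pi}$.

If $k\notin I$, use $\bb_{k,\pi'}\bc_{k,\pi'}\bar\bb_{k,\pi'}$. This word labels a
loop, since lane $k$ is blank and all scopes lie in $C$. If $k\in I$, let
$(k'',\pi'')$ be the spare pair chosen for
$(\varphi(\bb_{k,\pi}),\varphi(\bar\bb_{k,\pi}))$, and use
\begin{equation}\label{eq:replace}
 \bb_{k'',\pi''}\,\bc_{k,\pi'}\,\bar\bb_{k'',\pi''}.
\end{equation}
This word has the correct value and also labels a loop. Indeed, lane $k''$ is
blank, the cells of $\pi''$ lie in $C$, no cell enters state $*_{k''}$, and the
window in lane $k$ permits the four middle letters.

We modify this rule when $k\in I$, the cells $p_0,p_1$ have the same type, and the
current marking differs from $\mu'$ on that type. By similarity we can then choose
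$\pi'$ so that, in addition, $\mu'(p_0')=1$ and $\mu'(p_1')=0$. Replace
$\bc_{k,\pi'}$ by $\bd_{k,\pi'}$ in~\eqref{eq:replace}. The value is unchanged,
because $p_0'$ and $p_1'$ have the same type, and the window in lane $k$ again
permits the middle letters. This step corrects two cells.

If $\mu$ and $\mu'$ differ on a type, then $\mu$ takes both values on that type,
and so does $m$. Hence $\bn(m)$ has at least $|P|$ factors with $k\in I$ and with
both cells of that type. All differences are therefore corrected, and the claim is
proved.

Now take a sketch on $C$. By (S2) and the claim, there are words $\bn_j$ with
value $g_j$ that lead from rest at $\mu_j$ to rest at $\mu_j'$. Put
$\bz'=\bn_0x_1\bn_1\cdots x_r\bn_r$. Its value is $\varphi(\bz)$ by (S3). The
letter $h$ leads from $\gamma_{I,C}$ to rest at $\delta_s$, with all registers
$0$. The supports of the $x_j$ lie in $C$. By (S1) and (S4), the word $\bz'$ then
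leads to rest at $\delta_f$, again with all registers $0$. From there $\bar h$
returns to $\gamma_{I,C}$. The path stays in $\Gamma$, since it does not use $h$
at $\iota$.
\end{proof}

It remains to hide the opening and closing of the window. Put $d=N^2$. For a
window $C$ and a set $J=\{k_1<\dots<k_d\}$ of lanes, define the \emph{block}
\[
 \ba_{J,C}=a_{k_1,C}\cdots a_{k_d,C}\;\bar a_{k_1,C}\cdots\bar a_{k_d,C}.
\]
It labels a loop at every outer configuration in which the lanes of $J$ are blank.
Let $\bp$ be the product of all blocks, in any fixed order, and put
\[
 \bw=\bp\,h\,\bz\,\bar h\,\bp .
\]
This word does not depend on any assignment. Let $L\subseteq X^+$ be the semigroup
of words that label loops at $\iota$ inside $\Gamma$.

\begin{lemma}\label{lem:loops}
For every assignment $\varphi\colon X\to M$, one has $\varphi(\bw)\in\varphi(L)$.
\end{lemma}

\begin{proof}
For each value that $\varphi$ takes on blocks, choose one block with that value.
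The chosen blocks use at most $N^3$ lanes, and at most $N^2$ lanes are spare.
Since $K=N^3+2N^2$, there is a set $J=\{k_1<\dots<k_d\}$ of lanes of neither kind.
Let $C$ be the window given by Lemma~\ref{lem:dickson}.

Two of the $N^2+1$ pairs
\[
 \bigl(\varphi(a_{k_1,C}\cdots a_{k_j,C}),\
       \varphi(\bar a_{k_1,C}\cdots\bar a_{k_j,C})\bigr)\in M^2
 \qquad(0\leq j\leq d)
\]
coincide, say those with indices $j<j'$. Put $I=\{k_{j+1},\dots,k_{j'}\}$. Obtain
$\ba'$ from $\ba_{J,C}$ by deleting the letters $\bar a_{k,C}$ with $k\in I$.
Obtain $\ba''$ by deleting instead the letters $a_{k,C}$ with $k\in I$. Both words
have the value $\varphi(\ba_{J,C})$. The word $\ba'$ leads from $\iota$ to
$\gamma_{I,C}$, and $\ba''$ leads from $\gamma_{I,C}$ to $\iota$.

Write $\bp=\bp_1\ba_{J,C}\bp_2$. Obtain $\bp_1',\bp_2'$ from $\bp_1,\bp_2$ by
replacing each block by the chosen block of the same value. These two words use no
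lane of $I$, so they label loops at $\gamma_{I,C}$. With $\bz'$ as in
Lemma~\ref{lem:imitation}, the word
\[
 (\bp_1\ba'\bp_2')\,(h\bz'\bar h)\,(\bp_1'\ba''\bp_2)
\]
belongs to $L$ and has the value $\varphi(\bw)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonmember}]
Let $\Phi\colon X^+\to M^{M^X}$ be the product of all assignments. Choose
$\bu\in L$ such that $\Phi(\bu)$ is an idempotent in the minimal ideal of the
finite semigroup $\Phi(L)$. A surjective homomorphism of finite semigroups maps
the minimal ideal onto the minimal ideal. So for every $\varphi$, the element
$e=\varphi(\bu)$ is an idempotent in the minimal ideal of $\varphi(L)$, and
$e\varphi(L)e$ is a group with identity $e$. This group has order at most $N$, and
it contains $\varphi(\bu\bw\bu)$ by Lemma~\ref{lem:loops}. Consequently $M$
satisfies
\[
 (\bu\bw\bu)^{N!}\approx\bu .
\]
In $T$, the maps $\bu^\Gamma$ and $\bp^\Gamma$ fix $\iota$, while $h^\Gamma$ is
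undefined at $\iota$. Thus the right side fixes $\iota$ and the left side is
undefined there.
\end{proof}

\section{Intractability}\label{sec:hard}
In the next two proofs, take $E=E_1$ under the hypothesis $B_2^1\in\V(A)$, and
$E=E_2$ under the hypothesis $Q\in\V(A)$. In either case $B_2^1\times E\in\V(A)$.
Let $M$ be the multiplicative semigroup of $A$ with an identity adjoined, and let
$N,K,D$ be as in Section~\ref{sec:identities}. If $A$ is a semigroup, we test the
multiplicative reduct of $T=T(\Pi,K,D)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an $E$-program $\Pi$, compute the maps $x^\Gamma$ and close them under
composition and intersection. If at most $\rho(|P|)$ elements appear, output the
tables of $T$. Otherwise stop as soon as this bound is exceeded, and output a
fixed algebra outside $\V(A)$. One may take $R_n$ for a prime $n>N$, which fails
the identity $x^N\approx x^{N+N!}$ of $A$. The procedure takes polynomial time.

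If $\Pi$ has no successful word, the output is $T$ and lies in $\V(A)$, by
Proposition~\ref{prop:member}. If $\Pi$ has a successful word, either possible
output lies outside $\V(A)$, by Proposition~\ref{prop:nonmember}. Both $\PSPACE$
and $\EXPSPACE$ are closed under complement, so Lemma~\ref{lem:programs} gives the
lower bounds. The upper bound is in Lemma~\ref{lem:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
The upper bound is in Lemma~\ref{lem:test}. Suppose that $\Pi$ has successful
words, all of length at least $\ell$, and that $\ell>\rho+1$, where
$\rho=\rho(|P|)$. Then $T\notin\V(A)$ by Proposition~\ref{prop:nonmember}. By
Lemmas~\ref{lem:restriction} and~\ref{lem:excursion},
\begin{equation}\label{eq:short}
 \bt^\Gamma=\bt^\Omega|_\Gamma
 \quad\text{whenever all words of $\bt$ are shorter than }\ell.
\end{equation}
By Lemma~\ref{lem:count}, the words of length at most $\rho+1$ therefore take at
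most $\rho$ values in $T$. The increasing sets of values of words of length at
most $1,2,\dots$ must stabilize by length $\rho$. Hence every element of $T$ is
the value of a term whose words have length at most $\rho$. Now~\eqref{eq:short}
and Lemma~\ref{lem:count} give $|T|\leq\rho$.

Take an identity of $A$ whose words are shorter than $\ell/\rho$, and substitute
such terms for its variables. The two resulting terms have the same value in
$\widehat T$, by~\eqref{eq:full}, and hence in $T$, by~\eqref{eq:short}. So the
identity holds in $T$. This shows that $\beta_A(n)\geq\ell/\rho$ for all
$n\geq\rho$.

For the programs of Lemma~\ref{lem:programs}, there is a constant $c$ with
$\rho\leq j^c$ for all large $j$, while $\ell=2^j$ or $\ell=2^{2^j}$. Taking
$j=\lfloor n^{1/c}\rfloor$ proves the theorem for any positive
$\varepsilon<1/c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
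(1) Sapir~\cite{sapir2} proved that a finite semigroup with nilpotent subgroups is
inherently nonfinitely based if and only if its variety contains $B_2^1$. If the
variety of a finite monoid omits $B_2^1$, then every regular $\mathcal J$-class of
the monoid is a subsemigroup (see~\cite{almeida,jacksonflex}), and so is
completely simple. A regular monoid with this property is a union of groups.

(2) For $n\geq3$, the semiring $Q$ embeds in $R_n$. View Boolean matrices as
binary relations. Consider the relations under which every point has a nonempty
image and every two-element set has an image with at least two elements. They form
a subsemiring, and
\[
 g\longmapsto\{(i,j)\mid\text{the image of $i$ under $g$ is }\{j\}\}
\]
is a homomorphism from it to $R_n$. It is surjective: extend a partial injection
by relating each point outside its domain to every point. Finally, sending a
nonempty set of permutations of $\{0,1,2\}$ to its intersection is a homomorphism
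onto $Q$.

(3) It suffices to treat the semigroup $A$ of transformations of three points, or
of $2\times2$ matrices. It acts by partial maps on the set $Z$ of two-element
subsets, or of lines through the origin; the action is undefined when the subset
or line collapses. Choose three distinct elements $z_0,z_1,z_2\in Z$. Every
permutation of them is induced by some $g\in A$. For all $i,j$ and each
$i'\neq i$, some element of $A$ sends $z_i$ to $z_j$ and collapses $z_{i'}$.

Let $A\times A$ act on $Z\times Z$, and consider the three points $(z_i,z_i)$. The
pairs $(g,g)$ induce all their permutations. Pairing the elements for the two
choices of $i'$ gives a map that sends $(z_i,z_i)$ to $(z_j,z_j)$ and is undefined
at the other two points. The subsemigroup generated by all these pairs therefore
maps onto $Q$.
\end{proof}

\section{Tractability}\label{sec:easy}
Let $\mathbf 2=(\{0,1\},\max,\min)$. Let $U$ be the ai-semiring on $\{0,1,2\}$
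whose addition is $\max$ and whose multiplication is ordinary addition truncated
at $2$. Put $A_0=\mathbf 2\times U$.

\begin{proof}[Proof of Proposition~\ref{prop:s7}]
The set $A_0\setminus\{(0,0)\}$ is a subsemiring. In it, $\{(1,1),(0,2),(1,2)\}$
is a multiplicative ideal and an order filter. Collapsing this set gives $S_7$,
with $1=(1,0)$ and $a=(0,1)$.

Let $T$ be a finite ai-semiring. We first check the identities $xy\approx yx$ and
$x\preceq x^2$ of $A_0$, and assume from now on that they hold in $T$. Fix
$t\in T$. For a set $F\subseteq T$ of one or two letters and a word $\bu$, let
$|\bu|_F$ be the number of occurrences of letters of $F$ in $\bu$, truncated at
$2$. Put
\[
 m(F)=\max\{|\bu|_F\mid\bu\in L_t\}.
\]
As in Lemma~\ref{lem:test}, this number is computed in polynomial time from a
subsemigroup of $T\times U$. Call a word $\bq$ \emph{admissible} if
$|\bq|_F\leq m(F)$ for all $F$. Words in $L_t$ are admissible, and deleting or
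permuting letters preserves admissibility.

Condition~\eqref{eq:test} holds for $U$ if and only if $\bq$ is admissible.
Necessity follows by assigning $1$ to the letters of $F$ and $0$ to the others.
For sufficiency, consider $\varphi\colon T\to U$. If $\varphi(\bq)=\varphi(x)$
for a letter $x$ of $\bq$, use $F=\{x\}$. Otherwise $\bq$ has two occurrences of
letters with value $1$, and we let $F$ consist of those letters. In both cases
some $\bu\in L_t$ has $\varphi(\bu)\geq\varphi(\bq)$.

Write $\con(\bu)$ for the set of letters of $\bu$. Condition~\eqref{eq:test}
holds for $\mathbf 2$ if and only if $\con(\bu)\subseteq\con(\bq)$ for some
$\bu\in L_t$; to see necessity, assign $1$ exactly to the letters of $\bq$.

Suppose that $\bq\notin L_t$ satisfies both conditions. By the two identities
checked above, the product of the distinct letters of $\bu$ lies in $L_t$. Append
the remaining occurrences of letters of $\bq$ one at a time. At some step we obtain
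$\bv\in L_t$ and a letter $x$ such that $\bv x$ is admissible and
$\bv x\notin L_t$. Conversely, any such word $\bv x$ satisfies both conditions.
For $\bv\in L_t$, the word $\bv x$ is admissible exactly when $m(\{x\})\geq1$ and
$m(\{x,y\})=2$ for every $y\in\con(\bv)$.

By Lemma~\ref{lem:test}, it follows that $T\notin\V(A_0)$ if and only if there are
$t,x\in T$ with $m(\{x\})\geq1$, and an element $r$ of the multiplicative
subsemigroup generated by $\{y\mid m(\{x,y\})=2\}$, such that $r\leq t$ and
$rx\not\leq t$. This can be checked in polynomial time.
\end{proof}

\end{document}
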